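# A short proof of the vanishing surface diffusion limit for a Cahn–Hilliard system with non-smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Fukao and Scarpa proved that the Liu–Wu Cahn–Hilliard system with maximal monotone graphs converges, as the surface diffusion $\delta$ vanishes, to a problem with a forward-backward dynamic boundary condition. We give a short proof that includes the existence theory for $\delta>0$. The main observation is that, under their hypotheses, the boundary nonlinearity is bounded in $L^2$ uniformly in $\delta$. The limit then follows by weak compactness, and the boundary inclusion holds almost everywhere. As a complement, we improve the known convergence rate from $\delta^{1/2}$ to the optimal rate $\delta$, under weaker hypotheses.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded domain with smooth boundary $\Gamma$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. For $\delta\in[0,1]$, problem $(P_\delta)$ is

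$$
\begin{aligned}
&\partial_tu=\Delta\mu,\quad \mu=-\Delta u+\xi+\pi(u)-f,\quad \xi\in\beta(u)&&\text{in }Q,\\
&\partial_tv=\Delta_\Gamma w,\quad w=\partial_\nu u-\delta\Delta_\Gamma v+\eta+\pi_\Gamma(v)-g,\quad \eta\in\beta_\Gamma(v)&&\text{on }\Sigma,\\
&\partial_\nu\mu=0,\quad v=u|_\Gamma&&\text{on }\Sigma,
\end{aligned}
$$

with $u(0)=u_0$ and $v(0)=v_0$. The hypotheses are those of [CFS].

- **(A1)** $\beta=\partial\widehat\beta$ and $\beta_\Gamma=\partial\widehat\beta_\Gamma$, where $\widehat\beta,\widehat\beta_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. Moreover $D(\beta_\Gamma)\subset D(\beta)$, and the minimal sections satisfy $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_1$ on $D(\beta_\Gamma)$ for some constants $\varrho,c_1>0$. We may take $\varrho\ge1$.
- **(A2)** $\pi,\pi_\Gamma:\mathbb R\to\mathbb R$ are Lipschitz, with a common constant $L\ge1$.
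- **(A3)** $f\in L^2(0,T;H^1(\Omega))$ and $g\in L^2(0,T;H^1(\Gamma))$.
- **(A4)** $u_0\in H^1(\Omega)$ and $v_0=u_0|_\Gamma\in H^1(\Gamma)$. Their essential ranges lie in compact subintervals of $\operatorname{int}D(\beta)$ and $\operatorname{int}D(\beta_\Gamma)$, respectively.

We work with bulk–surface pairs:

$$
U=(u,v),\quad M=(\mu,w),\quad \Xi=(\xi,\eta),\quad F=(f,g),\quad U_0=(u_0,v_0),\quad p(U)=(\pi(u),\pi_\Gamma(v)).
$$

Let $H=L^2(\Omega)\times L^2(\Gamma)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V=H^1(\Omega)\times H^1(\Gamma)$, so that $V\subset H\subset V^*$. For $Z=(z,z_\Gamma)$ put

$$
a_\delta(U,Z)=\int_\Omega\nabla u\cdot\nabla z+\delta\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma z_\Gamma,\qquad a_\delta(Z)=a_\delta(Z,Z).
$$

The energy space is

$$
W_\delta=\{(z,z|_\Gamma):z\in H^1(\Omega),\ \delta z|_\Gamma\in H^1(\Gamma)\},\qquad \|Z\|_{W_\delta}^2=a_\delta(Z)+\|Z\|^2.
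$$

It embeds compactly in $H$. We abbreviate $L^2(0,T;E)$ to $L^2(E)$, and similarly for $L^\infty$ and $H^1$. Constants $C$ depend only on the data, never on $\delta$ or on approximation parameters.

A **solution** of $(P_\delta)$ is a triple

$$
U\in H^1(V^*)\cap L^\infty(W_\delta),\qquad M\in L^2(V),\qquad \Xi\in L^2(H)
$$

such that $U(0)=U_0$, both inclusions hold almost everywhere, and for almost every $t$

$$
\langle U',Z\rangle+a_1(M,Z)=0\qquad\forall Z\in V,\tag{1}
$$

$$
a_\delta(U,Z)+(\Xi+p(U)-F,Z)=(M,Z)\qquad\forall Z\in W_\delta.\tag{2}
$$

Identity (2) is equivalent to the equations for $\mu$ and $w$. Indeed, test functions $z\in C_c^\infty(\Omega)$ give the equation for $\mu$, so $\Delta u\in L^2(Q)$. Green's formula

$$
\langle\partial_\nu u,z|_\Gamma\rangle=\int_\Omega(\nabla u\cdot\nabla z+z\,\Delta u)
$$

then defines $\partial_\nu u\in L^2(H^{-1/2}(\Gamma))$ and turns (2) into the equation for $w$.

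If $\delta>0$, elliptic regularity gives successively $v\in L^2(H^{3/2}(\Gamma))$, $u\in L^2(H^2(\Omega))$, $\partial_\nu u\in L^2(\Sigma)$ and $v\in L^2(H^2(\Gamma))$. So for $\delta>0$ our solutions are exactly those of [CFS, Proposition 2.1].

**Theorem 1.** *Assume (A1)–(A4). For every $\delta\in[0,1]$, problem $(P_\delta)$ has a solution. The component $U$ is unique, and every solution satisfies*

$$
\|U\|_{H^1(V^*)}+\|U\|_{L^\infty(W_\delta)}+\|M\|_{L^2(V)}+\|\Xi\|_{L^2(H)}\le C.\tag{3}
$$

*Choose any solutions $(U_\delta,M_\delta,\Xi_\delta)$ for $\delta>0$. Every sequence $\delta\to0$ has a subsequence along which, for some solution $(U,M,\Xi)$ of $(P_0)$,*

$$
\begin{aligned}
&u_\delta\overset{*}{\rightharpoonup}u\ \text{ in }H^1(H^1(\Omega)^*)\cap L^\infty(H^1(\Omega)),\\
&v_\delta\overset{*}{\rightharpoonup}v\ \text{ in }H^1(H^1(\Gamma)^*)\cap L^\infty(H^{1/2}(\Gamma)),\\
&M_\delta\rightharpoonup M\ \text{ in }L^2(V),\qquad \Xi_\delta\rightharpoonup\Xi\ \text{ in }L^2(H),
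\end{aligned}\tag{4}
$$

*and*

$$
\begin{aligned}
&\delta v_\delta\to0\ \text{ in }L^\infty(H^1(\Gamma)),\qquad \Delta u_\delta\rightharpoonup\Delta u\ \text{ in }L^2(Q),\\
&\partial_\nu u_\delta\rightharpoonup\partial_\nu u\quad\text{and}\quad-\delta\Delta_\Gamma v_\delta+\eta_\delta\rightharpoonup\eta\quad\text{in }L^2(H^{-1/2}(\Gamma)).
\end{aligned}\tag{5}
$$

This contains the main theorem of [CFS] (Theorem 2.2 there), which asserts less about $\eta$. It gives $\eta\in L^2(H^{-1/2}(\Gamma))$, weak convergence of $\eta_\delta$ in $L^2(H^1(\Gamma)^*)$, and, in place of the pointwise inclusion,

$$
\langle\eta,z_\Gamma-v\rangle\le\int_\Gamma\widehat\beta_\Gamma(z_\Gamma)-\int_\Gamma\widehat\beta_\Gamma(v)\qquad\forall z_\Gamma\in H^{1/2}(\Gamma),\ \text{for a.e. }t.\tag{6}
$$

For our solutions, (6) follows by integrating the pointwise subgradient inequality.

### Earlier work

Liu and Wu [LW] introduced the model and solved it for regular potentials, with a geometric restriction when $\delta=0$. Garcke and Knopf [GK] removed that restriction, for a weaker notion of solution, using the gradient flow structure. Their hypotheses exclude logarithmic and obstacle potentials. Colli, Fukao and Wu [CFW] treated general graphs for $\delta>0$ by combining time discretisation, Yosida approximation and viscosity.

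The only proof I know of the limit theorem under (A1)–(A4) is that of [CFS]. It takes the viscous approximation and its convergence from [CFW] and derives seven groups of uniform estimates. These bound $\eta_\delta$ only in a dual space, so (6) requires a limsup argument and a further approximation of the test functions. The pointwise inclusion and the rate $\delta^{1/2}$ are proved there under the extra assumption that $\beta$ and $\beta_\Gamma$ have the same domain and growth. Later, Lv and Wu [LvW] treated a related model, also by viscous regularisation and with a weak boundary condition in the limit.

### What is new

The new step is the boundary estimate in Lemma 2: we test with the boundary nonlinearity evaluated at the *harmonic extension* of $v$. This bounds $\eta$ in $L^2(\Sigma)$ and removes the dual-space estimates for $\eta$, the limsup argument and the approximation of test functions.

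We also treat the means of $\mu$ and $w$ as a single Lagrange multiplier, bounded by one test. No viscosity, time discretisation or existence theorem for nonlinear PDEs is used, and no result of [CFS] or [CFW] is assumed. Section 5, which is not needed for Theorem 1, proves $H^2$ regularity and the optimal rate.

### Standard tools

Besides the trace theorem, the Poincaré and Ehrling inequalities, and linear elliptic regularity for the Dirichlet problem and for $\Delta_\Gamma$, we use the following facts.

- **Compactness** [S, Corollary 4]. Bounded subsets of $H^1(V^*)\cap L^\infty(W_0)$ are relatively compact in $C([0,T];H)$.
- **Closedness** [B1, Chapter II]. The pair $(\beta,\beta_\Gamma)$ induces a maximal monotone operator $B$ in $L^2(H)$. Its graph is closed under strong convergence of the arguments and weak convergence of the values.
- **Yosida approximation** [B1, Chapter II]. For $\lambda>0$, the function $\beta_\lambda=\lambda^{-1}(I-(I+\lambda\beta)^{-1})$ is nondecreasing and Lipschitz. It satisfies $\beta_\lambda(0)=0$, $\beta_\lambda(r)\in\beta(r-\lambda\beta_\lambda(r))$ and $0\le\widehat\beta_\lambda(r):=\int_0^r\beta_\lambda\le\widehat\beta(r)$. The same holds for $\beta_{\Gamma,\lambda}$.

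## 2. The elliptic estimate

As observed in [CC], the domination in (A1) passes to the Yosida approximations:

$$
|\beta_\lambda|\le\varrho|\beta_{\Gamma,\lambda}|+c_1\quad\text{on }\mathbb R.\tag{7}
$$

To check this, let $r\ge0$; the case $r\le0$ is symmetric. If $\beta_\lambda(r)\le\beta_{\Gamma,\lambda}(r)$, there is nothing to prove. Otherwise $r-\lambda\beta_\lambda(r)<s:=r-\lambda\beta_{\Gamma,\lambda}(r)\in D(\beta_\Gamma)$, and monotonicity gives

$$
\beta_\lambda(r)\le\beta^\circ(s)\le\varrho|\beta_\Gamma^\circ(s)|+c_1\le\varrho\beta_{\Gamma,\lambda}(r)+c_1.
$$

Write $B_\lambda(U)=(\beta_\lambda(u),\beta_{\Gamma,\lambda}(v))$.

**Lemma 2.** *Let $\delta\in[0,1]$ and $\lambda>0$. Suppose that $U\in W_\delta$ and $K=(k,k_\Gamma)\in H$ satisfy*

$$
a_\delta(U,Z)+(B_\lambda(U),Z)=(K,Z)\qquad\forall Z\in W_\delta.
$$

*Then $\|B_\lambda(U)\|\le C(1+\|K\|)$, where $C$ depends only on $\Omega$, $\varrho$ and $c_1$.*

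*Proof.* Put $(\xi,\eta)=B_\lambda(U)$. If $\varphi$ is nondecreasing and Lipschitz and $Z\in W_\delta$, the chain rule gives

$$
\varphi(Z):=(\varphi(z),\varphi(z_\Gamma))\in W_\delta,\qquad a_\delta(Z,\varphi(Z))\ge0.\tag{8}
$$

*Bulk term.* As in [CC], test with $\beta_\lambda(U)=(\xi,\zeta)$, where $\zeta=\beta_\lambda(v)$. Since $\zeta$ and $\eta$ have the same sign, (7) gives $\varrho\eta\zeta\ge\zeta^2-c_1|\zeta|$. By Young's inequality, $(k_\Gamma-\eta)\zeta\le C(1+k_\Gamma^2)$. Hence (8) yields

$$
\int_\Omega\xi^2\le\int_\Omega k\xi+C\int_\Gamma(1+k_\Gamma^2),
$$

and so $\|\xi\|_{L^2(\Omega)}\le C(1+\|K\|)$.

*Boundary term.* Let $q\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $-\Delta q=k-\xi$. Then

$$
\|\partial_\nu q\|_{L^2(\Gamma)}\le C\|q\|_{H^2(\Omega)}\le C(1+\|K\|).
$$

The pair $\widetilde U=(u-q,v)$ lies in $W_\delta$; its first component is the harmonic extension of $v$. By Green's formula for $q$,

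$$
a_\delta(\widetilde U,Z)+\int_\Gamma\eta z_\Gamma=\int_\Gamma(k_\Gamma-\partial_\nu q)z_\Gamma\qquad\forall Z\in W_\delta.
$$

Take $Z=\beta_{\Gamma,\lambda}(\widetilde U)$, whose boundary component is $\eta$. The first term is nonnegative by (8). Therefore $\|\eta\|_{L^2(\Gamma)}\le\|k_\Gamma-\partial_\nu q\|_{L^2(\Gamma)}\le C(1+\|K\|)$. ∎

## 3. Eliminating the chemical potentials

We use the gradient flow formulation of [GK]. Let $N\subset V$ be the finite-dimensional space of locally constant pairs, which is the kernel of $a_1$. Let $P$ be the orthogonal projection of $H$ onto $N$. If $\Gamma$ is connected, $PZ$ is the pair of mean values of $Z$.

Put $X=\{\ell\in V^*:\ell|_N=0\}$. For $\ell\in X$, define $G\ell\in V$ by $a_1(G\ell,\cdot)=\ell$ and $PG\ell=0$. The scalar product $(\ell,\tilde\ell)_X=a_1(G\ell,G\tilde\ell)$ gives a norm on $X$ equivalent to that of $V^*$.

Let $\dot W_\delta=W_\delta\cap\ker P\subset X$. For $Y\in\dot W_0$ we have $(\ell,Y)_X=(G\ell,Y)$. The Poincaré, trace and Ehrling inequalities give a constant $\omega>0$ such that

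$$
\|Y\|_X^2+\|Y\|^2\le Ca_0(Y),\qquad L\|Y\|^2\le\tfrac18a_0(Y)+\omega\|Y\|_X^2\qquad\forall Y\in\dot W_0.\tag{9}
$$

Only the bulk gradient appears on the right. This is why the backward boundary term is harmless.

The pairs $(z,z|_\Gamma)$ with $z\in C^\infty(\overline\Omega)$ are dense in $H$, so $P$ maps them onto $N$. Fix a linear map $S$ from $N$ into these smooth pairs with $PSn=n$. Then $W_\delta=\dot W_\delta\oplus SN$.

Equation (1) says exactly that

$$
U'\in X\quad\text{and}\quad M=c-GU'\quad\text{with }c(t)\in N.
$$

In particular, $U-U_0\in\dot W_\delta$. On the two summands of $W_\delta$, equation (2) becomes

$$
(U',Z)_X+a_\delta(U,Z)+(\Xi+p(U)-F,Z)=0\qquad\forall Z\in\dot W_\delta,\tag{10}
$$

$$
(c,n)=a_\delta(U,Sn)+(\Xi+p(U)-F+GU',Sn)\qquad\forall n\in N.
$$

The last identity merely defines $c\in L^2(N)$. To construct a solution, it therefore suffices to solve (10).

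## 4. Proof of Theorem 1

For $\lambda>0$, let $(P_{\delta,\lambda})$ be $(P_\delta)$ with the inclusions replaced by $\Xi=B_\lambda(U)$, and set $(P_{\delta,0})=(P_\delta)$. Put

$$
j_\lambda(U)=\int_\Omega\widehat\beta_\lambda(u)+\int_\Gamma\widehat\beta_{\Gamma,\lambda}(v),
$$

and define $j_0$ in the same way from $\widehat\beta$ and $\widehat\beta_\Gamma$. Then $0\le j_\lambda\le j_0$.

By (A4), there is $\varepsilon>0$ such that, for $n\in N$ with $\|n\|\le\varepsilon$, the components of $Z_n:=U_0+Sn$ take values in fixed compact subsets of $\operatorname{int}D(\beta)$ and $\operatorname{int}D(\beta_\Gamma)$. Hence

$$
\|Z_n\|+a_1(Z_n)+j_0(Z_n)\le C\qquad\text{for }\|n\|\le\varepsilon.\tag{11}
$$

**Step 1: existence and the energy bound for $\lambda>0$.** Take increasing finite-dimensional subspaces of $\dot W_\delta$ with dense union. Consider (10) with $\Xi=B_\lambda(U)$ and $U=U_0+Y$, where $Y$ and $Z$ lie in one of these subspaces and $Y(0)=0$. This is a globally Lipschitz ODE with $L^2$ forcing, so it has a solution on $[0,T]$.

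Let $\Pi(U)=\int_\Omega\int_0^u\pi+\int_\Gamma\int_0^v\pi_\Gamma$ be the potential of $p$, and set

$$
E=\tfrac12a_\delta(U)+j_\lambda(U)+\Pi(U)+\omega\|Y\|_X^2+C_0.
$$

We have $\frac12a_\delta(U)\ge\frac14a_\delta(Y)-C$ and $\Pi(U)\ge-L\|Y\|^2-C$. By (9), a suitable choice of the constant $C_0$ gives $E\ge\frac18a_\delta(Y)$. Also $E(0)\le C$, by (11) with $n=0$.

Test with $U'$ and use $(F,U')=a_1(F,GU')$:

$$
\|U'\|_X^2+E'=(F,U')+2\omega(Y,U')_X\le\tfrac12\|U'\|_X^2+a_1(F)+CE.
$$

Gronwall's lemma gives

$$
\|U'\|_{L^2(X)}+\|U\|_{L^\infty(W_\delta)}\le C.\tag{12}
$$

A subsequence of these Galerkin solutions converges weakly-star in $H^1(V^*)\cap L^\infty(W_\delta)$ and strongly in $C([0,T];H)$. Since $B_\lambda+p$ is Lipschitz on $H$, the limit solves (10). Thus $(P_{\delta,\lambda})$ has a solution satisfying (12).

**Step 2: bounds for $M$ and $\Xi$.** Consider any solution of $(P_{\delta,\lambda})$, with $\lambda\ge0$, that satisfies (12). Test (2) with $Z_n-U$, where $\|n\|\le\varepsilon$. Since $P(Z_n-U)=n$, convexity gives

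$$
\begin{aligned}
(c,n)&=a_\delta(U,Z_n-U)+(\Xi,Z_n-U)+(p(U)-F+GU',Z_n-U)\\
&\le\tfrac12a_\delta(Z_n)+j_\lambda(Z_n)+C(1+\|F\|+\|U'\|_X).
\end{aligned}
$$

Use (11) and take the supremum over $n$. This yields $\|c\|\le C(1+\|F\|+\|U'\|_X)$, and hence $\|M\|_{L^2(V)}\le C$.

If $\lambda>0$, Lemma 2 with $K=M+F-p(U)$ now gives $\|\Xi\|_{L^2(H)}\le C$. So the solutions from Step 1 satisfy (3).

**Step 3: passage to the limit.** Let $\delta_m\to\delta$ and $\lambda_m\to0$, with $\delta_m\ge\delta$ and $\lambda_m\ge0$. Let $(U_m,M_m,\Xi_m)$ solve $(P_{\delta_m,\lambda_m})$ and satisfy (3) uniformly. Along a subsequence,

$$
U_m\overset{*}{\rightharpoonup}U\ \text{ in }H^1(V^*)\cap L^\infty(W_\delta),\qquad M_m\rightharpoonup M\ \text{ in }L^2(V),\qquad \Xi_m\rightharpoonup\Xi\ \text{ in }L^2(H),
$$

and $U_m\to U$ in $C([0,T];H)$.

The initial condition and (1) pass to the limit. So does (2) for $Z\in W_1$, because $p(U_m)\to p(U)$ and

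$$
\|(\delta_m-\delta)\nabla_\Gamma v_m\|_{L^\infty(L^2(\Gamma))}\le C(\delta_m-\delta)^{1/2}.
$$

By density, (2) holds for all $Z\in W_\delta$. Finally,

$$
\Xi_m\in B(U_m-\lambda_m\Xi_m)\qquad\text{and}\qquad U_m-\lambda_m\Xi_m\to U\ \text{ in }L^2(H),
$$

so $\Xi\in B(U)$. Thus the limit solves $(P_\delta)$ and satisfies (3).

Taking $\delta_m=\delta$ and $\lambda_m=1/m$ proves existence for every $\delta\in[0,1]$.

**Step 4: uniqueness, and (3) for every solution.** Let $Y=U^1-U^2$ be the difference of two solutions of $(P_\delta)$. We allow different data, provided $PU_0^1=PU_0^2$. Test the difference of the equations (10) with $Y$. By monotonicity,

$$
\tfrac12\tfrac{d}{dt}\|Y\|_X^2+a_\delta(Y)\le L\|Y\|^2+(F^1-F^2,Y).
$$

Then (9) and Gronwall's lemma give

$$
\|Y(t)\|_X^2+\int_0^ta_\delta(Y)\le C\Big(\|Y(0)\|_X^2+\int_0^t\|F^1-F^2\|^2\Big).
$$

This is the usual continuous dependence estimate, as in [CFS, Theorem 2.5]. In particular, $U$ is unique.

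Every solution therefore satisfies (12), and Step 2 bounds its $M$. By (2) and the density of $W_\delta$ in $H$, the difference $\Xi-M$ is determined by $U$. It thus equals the corresponding difference for the solution constructed in Step 3. Hence every solution satisfies (3).

**Step 5: the limit $\delta\to0$.** Apply Step 3 with $\lambda_m=0$ and $\delta_m\to0$ to the chosen solutions. Together with the trace theorem, this gives (4).

The first limit in (5) follows from (3), the second from the equation for $\mu$, and the third from Green's formula. For the last one,

$$
-\delta\Delta_\Gamma v_\delta+\eta_\delta=w_\delta-\partial_\nu u_\delta-\pi_\Gamma(v_\delta)+g\ \rightharpoonup\ w-\partial_\nu u-\pi_\Gamma(v)+g=\eta
$$

in $L^2(H^{-1/2}(\Gamma))$. This proves Theorem 1. ∎

## 5. Complement: regularity and the optimal rate

Together with Theorem 1, the next result strengthens [CFS, Theorems 2.6 and 2.8]. Those theorems give $u\in L^2(H^{3/2}(\Omega))$ and the rate $\delta^{1/2}$ when the two graphs have the same domain and growth.

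**Theorem 3.** *Assume only (A1)–(A4). The solutions of $(P_\delta)$ satisfy $\|u\|_{L^2(H^2(\Omega))}\le C$ uniformly in $\delta\in[0,1]$. If $U_\delta$ solves $(P_\delta)$ and $U$ solves $(P_0)$, then*

$$
\|U_\delta-U\|_{L^\infty(V^*)}+\|u_\delta-u\|_{L^2(H^1(\Omega))}+\|v_\delta-v\|_{L^2(H^{1/2}(\Gamma))}\le C\delta.
$$

*The order $\delta$ cannot be improved in general.*

*Proof. Regularity.* We follow the classical approach to monotone boundary conditions; see [B2] and [G, Chapter 3]. Reilly's formula [R] states that, for $u\in C^\infty(\overline\Omega)$ with trace $v$,

$$
\int_\Omega\big(|\Delta u|^2-|D^2u|^2\big)=\int_\Gamma\big(2\,\partial_\nu u\,\Delta_\Gamma v+(\operatorname{tr}\mathrm{II})\,|\partial_\nu u|^2+\mathrm{II}(\nabla_\Gamma v,\nabla_\Gamma v)\big).
$$

Here $\mathrm{II}$ is the second fundamental form of $\Gamma$. The formula extends by density to $H^2(\Omega)$, with the first boundary term read as an $H^{1/2}$–$H^{-1/2}$ pairing.

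Take the solution from Step 1 with $\delta,\lambda>0$. As noted in Section 1, $u\in L^2(H^2(\Omega))$ and $v\in L^2(H^2(\Gamma))$. Multiply the equation for $w$ by $-\Delta_\Gamma v$ and integrate. Since $\beta_{\Gamma,\lambda}$ is nondecreasing,

$$
\delta\int_\Gamma|\Delta_\Gamma v|^2-\int_\Gamma\partial_\nu u\,\Delta_\Gamma v\le(L+1)\int_\Gamma|\nabla_\Gamma v|^2+\int_\Gamma|\nabla_\Gamma(w+g)|^2.
$$

Reilly's formula therefore gives

$$
\int_\Omega|D^2u|^2\le\int_\Omega|\Delta u|^2+2\int_\Gamma|\nabla_\Gamma(w+g)|^2+C\int_\Gamma|\nabla u|^2.
$$

By the trace and Ehrling inequalities, the last term is at most $\frac12\int_\Omega|D^2u|^2+C\int_\Omega|\nabla u|^2$. Now (3) and the equation for $\mu$ bound $u$ in $L^2(H^2(\Omega))$. This bound survives the limits $\lambda\to0$ and $\delta\to0$. By uniqueness of $U$, it holds for every solution.

*Rate.* Let $Y=(y,y_\Gamma)=U_\delta-U$. By the regularity just proved, $Y\in\dot W_\delta$ for almost every $t$. Subtract the equations (10) and test with $Y$:

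$$
\tfrac12\tfrac{d}{dt}\|Y\|_X^2+a_0(Y)\le L\|Y\|^2+\delta\langle\Delta_\Gamma v_\delta,y_\Gamma\rangle.
$$

The last term is bounded by

$$
C\delta\|v_\delta\|_{H^{3/2}(\Gamma)}\|y_\Gamma\|_{H^{1/2}(\Gamma)}\le\tfrac12a_0(Y)+C\delta^2\|u_\delta\|_{H^2(\Omega)}^2.
$$

Since $Y(0)=0$, the estimate follows from (9) and Gronwall's lemma.

*Optimality.* Let $\Omega$ be the unit disc, let $\beta=\beta_\Gamma=\pi=\pi_\Gamma=0$, and take $U_0=(x_1,x_1)$ and $F=(0,x_1)$. Then $U\equiv U_0$, with $M=\Xi=0$, solves $(P_0)$. Moreover $U_0\in\dot W_\delta$, and $a_\delta(Z,U_0)=(1+\delta)(Z,F)$ for all $Z\in W_\delta$. Testing (10) for $U_\delta$ with $U_0$ gives

$$
(Y',U_0)_X+(1+\delta)(Y,F)=-\delta\|F\|^2.
$$

Integration over $(0,T)$ yields $\delta T\|F\|^2\le C\|Y\|_{L^\infty(V^*)}$. ∎
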